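\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The Kazhdan--Margulis--Zassenhaus lemma]{An elementary proof of the Kazhdan--Margulis--Zassenhaus lemma for Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Kazhdan--Margulis--Zassenhaus lemma for Hilbert geometries, with explicit constants. Put $m_n=33^{(n+1)^2}$. A discrete group of automorphisms of a properly convex open subset of $\PP^n$, generated by elements that move a given point by at most $1/(3m_n)$, has a nilpotent subgroup of index at most $m_n$. The proof takes place in the order unit norm defined by the point and does not use Benz\'ecri's compactness theorem.
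\end{abstract}

\maketitle

\section*{Introduction}

The quotients of a Hilbert geometry $(\Omega,d_\Omega)$ by discrete groups of projective transformations form a class that includes hyperbolic manifolds and the divisible convex sets' compact quotients. As in nonpositive curvature, the study of the noncompact quotients begins with a description of the groups generated by elements of small displacement. This is provided by a theorem of Micka\"el Crampon and Ludovic Marquis \cite{CM}, found independently by Daryl Cooper, Darren Long and Stephan Tillmann \cite{CLT}. We give a simpler proof of it, in the following explicit form.

\begin{theorem}\label{main}
For $n\geqslant 1$, set
\[
m_n=33^{(n+1)^2},\qquad \varepsilon_n=\frac{1}{3m_n}.
\]
Let $\Omega\subset\PP^n$ be a properly convex open set, $\Gamma$ a discrete subgroup of $\Aut(\Omega)$ and $x$ a point of $\Omega$. Then the group $\Gamma_{\varepsilon_n}$ generated by $\{\gamma\in\Gamma \mid d_\Omega(x,\gamma x)\leqslant\varepsilon_n\}$ has a nilpotent subgroup of index at most $m_n$.
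\end{theorem}

For symmetric spaces, the lemma goes back to Hans Zassenhaus \cite{Z} and to David Kazhdan and Gregory Margulis \cite{KM}. In Hilbert geometry, the first result was Suhyoung Choi's, for surfaces \cite{Choi}. The proofs in \cite{CM} and \cite[\S7]{CLT}, surveyed in \cite[\S9.3]{Mar}, obtain constants independent of $(\Omega,x)$ from Benz\'ecri's theorem \cite{Ben}. They move $(\Omega,x)$ into a compact family of pointed convex sets, bound the automorphisms of small displacement over that family, and then use a Zassenhaus neighbourhood in $\SL_{n+1}(\R)$. As explained in \cite{CM}, the lemma also follows from the much deeper work of Emmanuel Breuillard, Ben Green and Terence Tao on approximate groups \cite[Corollary 11.17]{BGT}, together with a uniform packing estimate for Hilbert balls.

We leave $(\Omega,x)$ where it is and adapt the norm to it. The cone over $\Omega$ and the point $x$ define an operator norm $\|\cdot\|_x$ on matrices, and a comparison of volumes gives
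\begin{equation}\label{key}
\|\gamma\|_x\leqslant e^{2d_\Omega(x,\gamma x)}\qquad\text{for all }\gamma\in\Aut(\Omega).
\end{equation}
The rest of the argument uses only submultiplicativity and the dimension of the space of matrices, so it gives the same constants for every operator norm. Thus Benz\'ecri's theorem, the normalisation of $\Omega$ and all limits of convex sets disappear from the proof. Only linear algebra and the scaling of Lebesgue measure are needed.

The ingredients are classical; our contribution is to combine them in this way. The description of the Hilbert distance by the order of a cone is Garrett Birkhoff's \cite{Bir}, and the order unit norm is a standard companion to it (see \cite{LN,GQ}). Inequality \eqref{key} takes the place of the isometry bound \cite[Theorem 7.1]{CLT} and of the first key lemma of \cite{CM}. Section~\ref{sec:proof} follows the usual proof of the Margulis lemma, by shrinking commutators and counting cosets, as in \cite[\S4.1]{Thu} and \cite[Lecture 2]{Gel}; the counting of cosets is also used in \cite{CM,CLT}. Packing balls of matrices goes back to the proofs of Jordan's theorem by Bieberbach and Frobenius. Peter M\"uller \cite{Mul} recently carried out that proof, for finite groups, in the operator norm of an arbitrary invariant norm, and Lemma~\ref{packing} is the analogue of his packing step.

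When $M=\Omega/\Gamma$ is a manifold, Theorem~\ref{main} says that the loops of length at most $\varepsilon_n$ at any point generate a virtually nilpotent subgroup of $\pi_1(M)$. The number $\varepsilon_n$ is therefore an explicit Margulis constant for the thick--thin decomposition. We have not tried to optimise it.

\section{Hilbert geometry}

An open set $\Omega$ of $\PP^n=\PP(\R^{n+1})$ is \emph{properly convex} if it is bounded and convex in some affine chart $\{\varphi=1\}$, where $\varphi$ is a linear form. Given distinct points $x,y\in\Omega$, let $a,b\in\partial\Omega$ be such that $b,x,y,a$ are aligned in this order. The \emph{Hilbert distance} is
\[
d_\Omega(x,y)=\frac12\ln\frac{|a-x|\,|b-y|}{|a-y|\,|b-x|},
\]
where $|\cdot|$ is a Euclidean norm. We write $\Aut(\Omega)$ for the group of matrices of determinant $\pm1$ that preserve $\Omega$. It acts by isometries, by the projective invariance of the cross-ratio.

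\begin{remark}
This group contains the one considered in \cite{CM}, where the determinant is $1$. Theorem~\ref{main} also applies to discrete subgroups of $\PGL_{n+1}(\R)$ preserving $\Omega$: lift them to $\Aut(\Omega)$, and project the nilpotent subgroup back.
\end{remark}

View $\overline\Omega$ as a compact convex subset of $\{\varphi=1\}$, and let $C=\R_{\geqslant0}\,\overline\Omega$ be the closed convex cone over it. We order $\R^{n+1}$ by
\[
u\leqslant v\iff v-u\in C.
\]
The preimage of $\Omega$ in $\R^{n+1}\smallsetminus\{0\}$ has two components, the interiors of $C$ and $-C$. Hence $\gamma C=\pm C$ for every $\gamma\in\Aut(\Omega)$.

We need one half of Birkhoff's formula for the distance.

\begin{lemma}[Birkhoff \cite{Bir}]\label{birkhoff}
Let $u,v$ be interior points of $C$, lying over $x,y\in\Omega$. There exist $s\geqslant t>0$ such that
\[
tu\leqslant v\leqslant su\qquad\text{and}\qquad s/t=e^{2d_\Omega(x,y)}.
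\]
\end{lemma}

\begin{proof}
If $x=y$, then $v=su$ for some $s>0$ and we take $t=s$. Otherwise, choose $A,B\in C$ over the endpoints $a,b$, scaled so that $u=A+B$. Since $y$ lies between $x$ and $a$, we have $v=sA+tB$ with $s>t>0$. In the projective coordinate $[\lambda A+\mu B]\mapsto\lambda/\mu$, the points $b,x,y,a$ are $0,1,s/t,\infty$, so the cross-ratio defining $d_\Omega(x,y)$ equals $s/t$. Finally, $v-tu=(s-t)A$ and $su-v=(s-t)B$ belong to $C$.
\end{proof}

\section{The order unit norm}

For $u$ in the interior of $C$, consider the order interval
\[
K_u=\{w\in\R^{n+1}\mid -u\leqslant w\leqslant u\}=(C-u)\cap(u-C).
\]
It is a closed, convex, symmetric neighbourhood of $0$. It is also bounded. Indeed, $\overline\Omega$ is compact, so $|\cdot|\leqslant c\,\varphi$ on $C$ for some $c>0$, and every $w\in K_u$ satisfies $2|w|\leqslant|u+w|+|u-w|\leqslant 2c\,\varphi(u)$.

Thus $K_u$ is the unit ball of a norm on $\R^{n+1}$, called the \emph{order unit norm}. Since $K_{\lambda u}=\lambda K_u$ for $\lambda>0$, the associated operator norm depends only on the point $x=[u]$ of $\Omega$. We denote it by $\|\cdot\|_x$.

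\begin{proposition}\label{bound}
For all $x\in\Omega$ and $\gamma\in\Aut(\Omega)$, we have $\|\gamma\|_x\leqslant e^{2d_\Omega(x,\gamma x)}$.
\end{proposition}

\begin{proof}
Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $\gamma C=C$. Let $u\in C$ lie over $x$; then $\gamma K_u=K_{\gamma u}$. By Lemma~\ref{birkhoff}, we have $tu\leqslant\gamma u\leqslant su$ with $s/t=e^{2d_\Omega(x,\gamma x)}$, and therefore
\[
tK_u\subset\gamma K_u\subset sK_u.
\]
As $\gamma$ preserves Lebesgue measure, the first inclusion forces $t\leqslant1$. The second gives $\|\gamma\|_x\leqslant s\leqslant s/t$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In the next two lemmas, $\|\cdot\|$ is the operator norm of an arbitrary norm on $\R^{n+1}$, and $G$ is a discrete subgroup of $\GL_{n+1}(\R)$. We denote by $\Lambda$ the subgroup generated by
\[
U=\{g\in G\mid \|g-1\|\leqslant 1/4\}.
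\]

\subsection{The Zassenhaus lemma}

We include the classical argument, since we need the radius $1/4$ to work for every norm.

\begin{lemma}[Zassenhaus]\label{zassenhaus}
The group $\Lambda$ is nilpotent.
\end{lemma}

\begin{proof}
Let $g,h\in U$. The geometric series gives $\|g^{-1}\|,\|h^{-1}\|\leqslant4/3$. The commutator $[g,h]=ghg^{-1}h^{-1}$ satisfies
\[
[g,h]-1=\big((g-1)(h-1)-(h-1)(g-1)\big)\,g^{-1}h^{-1},
\]
so that
\[
\|[g,h]-1\|\leqslant 2\cdot\tfrac14\cdot\big(\tfrac43\big)^2\,\|h-1\|=\tfrac89\,\|h-1\|.
\]
For $k\geqslant0$, put $U_k=\{h\in G\mid\|h-1\|\leqslant\frac14(\frac89)^k\}$. We have just shown that $[g,h]\in U_{k+1}$ whenever $g\in U$ and $h\in U_k$. Since $G$ is discrete, $U_r=\{1\}$ for some $r$.

Let $\{1\}=Z_0\subset Z_1\subset\cdots$ be the upper central series of $\Lambda$. If $U_{k+1}\subset Z_j$, then the elements of $U_k$ commute modulo $Z_j$ with the generators of $\Lambda$, so $U_k\subset Z_{j+1}$. Starting from $U_r\subset Z_0$, we reach $U=U_0\subset Z_r$. Hence $\Lambda=Z_r$.
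\end{proof}

\subsection{A packing lemma}

\begin{lemma}\label{packing}
The set $\{g\in G\mid \|g\|\leqslant2,\ \|g^{-1}\|\leqslant 2\}$ meets at most $m_n$ left cosets of $\Lambda$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_k$ be elements of this set lying in distinct cosets. For $i\neq j$ we have $g_i^{-1}g_j\notin U$, so
\[
\tfrac14<\|g_i^{-1}g_j-1\|=\|g_i^{-1}(g_j-g_i)\|\leqslant2\,\|g_j-g_i\|.
\]
In the normed space $\End(\R^{n+1})$, the balls of radius $1/16$ centred at the $g_i$ are therefore disjoint. They all lie in the ball of radius $33/16$ centred at $0$. This space has dimension $(n+1)^2$, so comparing volumes gives $k\leqslant33^{(n+1)^2}$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $m=m_n$ and $S=\{\gamma\in\Gamma\mid d_\Omega(x,\gamma x)\leqslant\varepsilon_n\}$. This set contains $1$ and is stable under inversion. We apply the two lemmas to the discrete group $G=\Gamma_{\varepsilon_n}=\langle S\rangle$ and the norm $\|\cdot\|_x$. The subgroup $\Lambda$ is nilpotent by Lemma~\ref{zassenhaus}, and it remains to bound its index.

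Let $E_k$ be the image of $S^k$ in $G/\Lambda$, so that
\[
\{\Lambda\}=E_0\subset E_1\subset\dots\subset E_m.
\]
By Proposition~\ref{bound} and submultiplicativity, every $g\in S^m$ satisfies
\[
\|g^{\pm1}\|_x\leqslant e^{2m\varepsilon_n}=e^{2/3}<2.
\]
Lemma~\ref{packing} then gives $|E_m|\leqslant m$. Hence the $m$ inclusions above are not all strict, and $E_k=E_{k+1}=S\cdot E_k$ for some $k<m$. The nonempty set $E_k$ is stable under $S$, hence under $G$, so it is all of $G/\Lambda$. Therefore $[G:\Lambda]=|E_k|\leqslant m$.
\end{proof}

\begin{remark}
Unlike the argument of \cite{CM}, this proof never uses the stabiliser of $x$. That avoids a real difficulty, because an automorphism of small displacement need not be close to the stabiliser. If $\Omega$ is a square, the quarter turn moves generic points near the centre arbitrarily little. These points have trivial stabiliser in $\SL_3(\R)$, while every conjugate of the quarter turn has the eigenvalue $i$ and so stays away from the identity. The second key lemma in the arXiv version of \cite{CM}, which asserts such closeness uniformly over normalised pairs $(\Omega,x)$, therefore does not hold as stated there.
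\end{remark}

\end{document}
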